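# An ETH-Optimal Algorithm for Extending Upward Planar Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Upward Planar Drawing Extension, an upward planar drawing of a subgraph $H$ of an acyclic digraph $G$ has to be completed to one of $G$. Chekan, Ganian and Korchemna recently solved this problem for connected $H$ in time $k^{O(k^3)}n^{O(1)}$, where $k$ is the vertex+edge deletion distance from $G$ to $H$. They asked about subexponential algorithms and kernelization.

We reduce the running time to $2^{O(k)}n^2$ and prove that this dependence on $k$ is optimal: the Exponential Time Hypothesis excludes time $2^{o(k)}n^{O(1)}$. We also show that there is no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The algorithm does not need $H$ to be connected. If $H$ has $c$ components, it runs in time $2^{O(c(k+c))}n^2$.

## 1 Introduction

A drawing of a digraph is *upward planar* if it has no crossings and every edge rises monotonically from its tail to its head. Deciding whether such a drawing exists is NP-hard [13], although it is fixed-parameter tractable in the number of sources [4]. In an *extension problem*, part of the drawing is prescribed and only the rest may be chosen. Ordinary planar drawings can be extended in linear time [1]. For upward planar drawings the problem was introduced by Da Lozzo, Di Battista and Frati [7], who proved it NP-complete in very restricted settings. This leads to the question of how the cost of extending a drawing grows with the size of the missing part.

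**Problem Statement and Related Work.** We study the following problem.

> **Upward Planar Drawing Extension (UPE)**
>
> **Input:** A connected acyclic digraph $G$, a subgraph $H$ of $G$, and an upward planar polyline drawing $\Gamma(H)$.
>
> **Question:** Does $G$ have an upward planar drawing whose restriction to $H$ is $\Gamma(H)$?

The parameter is the *vertex+edge deletion distance* [10],
$$k=|V(G)\setminus V(H)|+|E(G[V(H)])\setminus E(H)|.$$
It can be much smaller than the *edge deletion distance* $|E(G)\setminus E(H)|$, since a missing vertex may have arbitrarily many edges.

Chekan, Ganian and Korchemna [5] solved UPE for connected $H$ in time $k^{O(k^3)}n^{O(1)}$. To our knowledge this is the best previous bound. They asked whether subexponential or kernelization algorithms exist, and what happens when $H$ is disconnected.

**Contribution and Overview.** We determine the optimal dependence on $k$ for connected $H$, up to the constant in the exponent.

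1. UPE can be solved in time $2^{O(k)}n^2$ if $H$ is connected, and in time $2^{O(c(k+c))}n^2$ if $H$ has $c$ components (Theorem 12).
2. For connected $H$, there is no $2^{o(k)}n^{O(1)}$-time algorithm under the Exponential Time Hypothesis (ETH), and no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Both statements hold even for the edge deletion distance (Theorem 18).

**Faces and Strips (Sections 3 and 4).** We keep the general plan of [5]: treat one face at a time, cut it into strips along horizontal gates, and run a dynamic program over the strips. Two further ideas come from that paper. One is to describe a gate by a word in which edges of the same type are merged. The other is to draw extra copies of edges, so that whole bundles behave alike. We prove everything we need about these notions.

**Single-Exponential Records (Sections 5 and 6).** A record must describe the order of the edges on a gate. Listing all orders is too expensive. Instead we enumerate unlabeled plane graphs and name their vertices only up to an automorphism of $G$, in the spirit of Dorn's algorithm for planar subgraph isomorphism [9]. A record must also say which edges have already reached $H$, and we show that $O(k)$ bits suffice for this when $H$ is connected. Both arguments work in faces with holes, so they cover the outer face and disconnected $H$ together.

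**Lower Bounds (Section 7).** Planar problems often have subexponential parameterized algorithms. Here, however, one pre-drawn face can store an arbitrary list of $\ell$-bit strings, and $O(\ell)$ missing edges can select a string and pass its bits to the neighboring faces. This gives a reduction from $r$-Clique on $N$ vertices with only $O(r^2\log N)$ missing edges.

## 2 Preliminaries

We use standard notions of parameterized complexity [6]. Input graphs are simple, and connectivity means weak connectivity. Vertices and edges of $H$ are *pre-drawn*; the others are *missing*. The input size $n$ counts vertices, edges and bends. As in [5], it does not include the length of coordinates, and arithmetic has unit cost. The *height* of a point is its $y$-coordinate. Newly drawn upward curves are tacitly replaced by nearby upward polylines.

An angle between consecutive edges at a vertex is *flat* if one edge enters the vertex and the other leaves it. In an upward planar drawing, any other angle is *large* if it exceeds $\pi$ and *small* otherwise.

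**Proposition 1** ([2, 8]; see also [4]). *Label each non-flat angle of a connected plane digraph as large or small. The embedding and the labels are realized by an upward planar drawing if and only if:*

- *every source and every sink has exactly one large angle;*
- *every other vertex has exactly two flat angles and no large angle;*
- *the number of small angles minus the number of large angles is $2$ in every inner face and $-2$ in the outer face.*

We also use two standard counting facts. There are $2^{O(m)}$ unlabeled connected plane multigraphs with at most $m$ edges [18]. There are $2^{O(m)}$ non-crossing simple graphs on $m$ given points of a circle [11]. Both families can be listed in time $2^{O(m)}$ through their encodings by bracket sequences.

## 3 Initial Setup

We simplify the instance in three steps.

**Step 1.** If $H$ is empty, we pre-draw one vertex. We subdivide every missing edge with two pre-drawn endpoints by a missing vertex. Now $H$ is an induced subgraph and at most $k$ vertices are missing.

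**Step 2.** We make the heights of pre-drawn vertices distinct by stretching vertices into edges, adapting an idea from [7]. Choose $\varepsilon>0$ so that distinct heights of vertices and bends differ by more than $2\varepsilon$, and so that vertices are at distance more than $\varepsilon$ from non-incident edges. Choose distinct numbers $\varepsilon_v\in(0,\varepsilon)$.

Replace each pre-drawn vertex $v$ by a pre-drawn edge $v^-v^+$ through the old position of $v$, with ends at heights $y(v)\mp\varepsilon_v$. The vertex $v^-$ inherits the incoming edges of $v$. The pre-drawn ones are led to $v^-$ within the band of height $\varepsilon$ below $v$; if there are none, $v^-$ lies vertically below $v$. Outgoing edges are treated symmetrically at $v^+$. This takes time $O(n^2)$, preserves $k$ and $c$, and increases $n$ by a constant factor.

**Lemma 2.** *Step 2 produces an equivalent instance.*

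*Proof.* Call two upward planar drawings of a graph *alike* if every horizontal line meets the same vertices and edges in the same order in both. Such drawings are related by a homeomorphism that preserves every horizontal line. Hence one is extendible if and only if the other is.

Take an extension of the old instance. Perturb the missing vertices and rescale heights monotonically, fixing the heights of pre-drawn vertices, so that no missing vertex lies in any band. The incoming edges of each pre-drawn $v$ are then consecutive throughout the band below $v$. We can therefore merge them into one edge from height $y(v)-\varepsilon_v$ upward, or insert that edge if there are none. Do the same above $v$. The pre-drawn part of the result and the new partial drawing are alike.

Conversely, take an extension of the new instance. Delete each $v^-v^+$ and prolong the edges at its ends side by side along it, until they meet at the old position of $v$. The pre-drawn part of the result and $\Gamma(H)$ are alike. ∎

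We reject if the resulting graph $G$ is not planar.

**Step 3.** Let $f$ be a face of $\Gamma(H)$, and let $X$ be a non-empty union of components of $G-V(H)$. A *demand* is an edge between $X$ and $V(H)$. The pair $(f,X)$ is *admissible* if all demands end on the boundary of $f$, and this boundary forms a connected graph together with $G[X]$ and the demands.

A *solution* for $(f,X)$ is an upward planar drawing of $G[X]$ and the demands inside $f$, in which each missing vertex has a height shared by no other vertex. A demand may be drawn by several non-crossing *copies*.

**Lemma 3.** *An extension exists if and only if the missing vertices can be partitioned into sets $X_f$, one for each face $f$, such that each non-empty $X_f$ forms an admissible pair with $f$ that has a solution. Given the answers for all admissible pairs, this can be decided in time $2^{O(k)}n$.*

*Proof.* Solutions in different faces combine to an extension once surplus copies are deleted. Conversely, let $X_f\ne\emptyset$ be the set that an extension places in $f$. Different boundary components of $f$ can be joined only through $f$. As $G$ is connected, $(f,X_f)$ is admissible, and a small perturbation gives a solution. A suitable partition is found by processing the faces one by one and storing which sets of missing vertices can be placed so far. ∎

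Throughout Sections 4–6 we fix an admissible pair $(f,X)$. Capital letters such as $A$ denote vertices of $X$.

## 4 Strips, Ports and Sides

If $f$ is the outer face, we clip it by a large triangle, the *frame*. Its corners count as vertices and get new, distinct heights. Any solution can be moved into the frame by compressing both coordinates outside the bounding box of $\Gamma(H)$. Thus $f$ is bounded and has at most $c+1$ boundary components.

**Strips and Ports.** From each boundary vertex, draw the horizontal segments that start into $f$ and end at the next boundary point. These are the *gates*. They cut $f$ into *strips*, each lying between two upward polylines.

Since heights are distinct, the top side of a strip consists of exactly one vertex and at most two of its gates. The incidence of the strip with that vertex is its *top port*. The bottom side and the *bottom port* are analogous. Every copy of a demand reaches its pre-drawn endpoint through a port, and we say that this port *serves* the demand.

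A vertex $v$ has at most $\deg_H(v)+2$ ports. So if $n_f$ is the number of strips of $f$, then $\sum_f n_f=O(n)$. All strips can be computed in time $O(n^2)$.

For topological arguments we thicken the boundary of $f$ slightly. Each boundary component then becomes a circle, ports become disjoint intervals on these circles, and copies of demands end at distinct points.

**Colors.** A demand has *color* $A^+$ if its tail is $A$, and color $A^-$ if its head is $A$. The *label* of a copy of a demand is its color. An edge of $G[X]$ is its own label.

**Observation 4.** *In the cyclic order of a boundary circle:*

*(a) no four ports belong to vertices $u,v,u,v$ with $u\ne v$;*

*(b) no four ends of curves of a solution have colors $\alpha,\beta,\alpha,\beta$ with $\alpha\ne\beta$.*

*Proof.* Two curves on the same side of a circle must cross if their ends alternate. For (a), join the ports through $u$ and through $v$ inside the thickened boundary. For (b), join ends of equal color through their missing vertex. The resulting curves do not cross. This includes the colors $A^+$ and $A^-$, whose curves lie above and below $A$, respectively. ∎

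**Sides.** The graph whose nodes are the strips and whose edges are the gates is homotopy equivalent to $f$. It is therefore connected and has at most $c$ independent cycles. Fix a rooted spanning tree $T$ of it. The at most $c$ gates outside $T$ are the *cut gates*.

Deleting a gate $g$ from $T$ leaves two subtrees. The strips and tree gates of either subtree form an open disc $\Delta$, which we call a *side* of $g$. Walking around $\Delta$, we alternately pass *doors* and *arcs*. A door is $g$ or one of the two sides of a cut gate, and an arc is a portion of a boundary circle. There are at most $2c+1$ of each.

A port of $\Delta$ is *reachable* from a door if a $y$-monotone curve in $\Delta$ joins them. The ports reachable from a given door are found by a search in $T$ that moves only upward or only downward.

## 5 Dynamic Programming Setup

We need to bound two kinds of information at a gate: the demands served on either side, and the order of the curves crossing it.

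### 5.1 Saturated Solutions

A solution is *saturated* if it maximizes the number of pairs $(p,d)$ such that port $p$ serves demand $d$. If there is a solution, there is a saturated one. The following redrawing lemma lets us exploit this maximality.

**Lemma 5.** *Let $\gamma$ and $\delta$ be polylines from $z$ to $v$ that bound a simple polygon $Q$, where $\gamma$ is upward. Let $K$ be an upward planar drawing of a connected graph in $Q$ that contains $\gamma$ as a directed path. Assume that $K$ meets $\delta$ only in $z$ and $v$, and that both have degree one. Then $K$ can be redrawn in $Q$, keeping $\gamma$ and its vertices fixed, so that a further upward curve from $z$ to $v$ can be added in $Q$ without crossings.*

*Proof.* Subdivide edges where necessary to avoid parallel edges. The outer face of $K$ has large angles at $z$ and $v$, and flat angles along the exterior side of $\gamma$. By Proposition 1, its remaining angles include equally many large and small ones.

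Add an edge $zv$, embedded along $\delta$. This creates an inner face with those remaining angles and two new angles, which we label small. Label the two new angles of the outer face large. All conditions of Proposition 1 hold. Hence $K+zv$ has an upward planar drawing whose outer boundary consists of the path $\gamma$ and the new edge.

Choose an upward polyline $\gamma'$ from $z$ to $v$ in the interior of $Q$, close to $\gamma$. Rescale the heights of the new drawing so that the vertices of the path $\gamma$ regain their original heights. Then map each horizontal segment between its two boundary paths affinely onto the segment between $\gamma$ and $\gamma'$ at the same height. ∎

Let $\Delta$ be a side. Consider a copy of a demand that ends at a port of $\Delta$ and whose missing endpoint lies outside $\Delta$. Its *stub* is its portion from the port to the first door it meets. The next lemma plays the role of the bundling argument in [5].

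**Lemma 6.** *Consider a saturated solution and an interval $I$ of ports on one arc of a side $\Delta$. Suppose that all curves ending in $I$ have color $\alpha\in\{A^+,A^-\}$, where $A$ lies outside $\Delta$. Let $O$ be the set of doors at which their stubs end. If the vertex of a port $p\in I$ has a demand of color $\alpha$, then $p$ serves this demand if and only if $p$ is reachable from a door in $O$.*

*Proof.* If $p$ serves the demand, its stub shows reachability. For the converse, assume by symmetry that $\alpha=A^+$. Suppose that $p$ is reachable from $o\in O$ but does not serve the demand $Av$ at its vertex $v$. In this proof, "stub" refers only to curves ending in $I$.

Follow a monotone curve from $p$ down to $o$. In its last strip, we can steer it into a stub that ends at $o$. Stop at the first point $z$ where it meets any stub, and call that stub $e$. This gives an upward curve $\gamma$ from $z$ to $v$. We may assume that $\gamma$ avoids missing vertices and crosses the other curves transversally.

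The curve $\gamma$ and the part of $e$ above $z$ cut a disc $R$ off $\Delta$, whose remaining boundary lies in $I$. No stub enters the interior of $R$, because stubs end at doors and cross neither $e$ nor $\gamma$. This also applies to the part of $e$ below $z$. Hence no curve ends on the boundary of $f$ from within $R$.

We can therefore draw a polyline $\delta$ from $z$ to $v$ in $R$ that closely follows $e$ and then $I$, without crossing the solution. Let $Q$ be the polygon bounded by $\gamma$ and $\delta$. Let $K$ consist of $\gamma$ and the part of the solution inside $Q$, with crossings on $\gamma$ turned into vertices. Every part of the solution is connected to a pre-drawn vertex and can leave $Q$ only across $\gamma$. So $K$ is connected, and Lemma 5 applies.

After the redrawing there is a crossing-free upward curve from $z$ to the port $p$. Follow the curve containing $e$ closely from $A$ to $z$, and continue along this new curve. We obtain a copy of $Av$ served by $p$. All previously served pairs remain served, which contradicts saturation. ∎

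### 5.2 The Demands Served on a Side

For a solution and a side $\Delta$, let $D_\Delta$ be the set of demands that are served by a port of $\Delta$ and whose missing endpoint lies outside $\Delta$.

**Lemma 7.** *For each side $\Delta$, one can compute in time $2^{O(ck)}n$ a family $\mathcal F_\Delta$ of $2^{O(ck)}$ sets that contains $D_\Delta$ for every saturated solution.*

*Proof.* We first analyze one arc $J$ of $\Delta$. Let $\bar J$ be the rest of its circle. A vertex is *shared* if it has ports on both $J$ and $\bar J$.

*Positions.* Traverse $J$ and $\bar J$ starting from the same common endpoint. By Observation 4(a), both traversals meet the shared vertices in the same order $v_1,\dots,v_q$, with all ports of $v_i$ before all ports of $v_{i+1}$.

On each of $J$ and $\bar J$, give *position* $i$ to all ports from the first to the last port of $v_i$. Give position $i+\frac12$ to the ports between those of $v_i$ and $v_{i+1}$, with $\frac12$ and $q+\frac12$ used at the two ends. By Observation 4(a) again, all ports of a vertex get the same position. Thus every demand on this circle has a position.

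*Sectors and groups.* For each color, mark the smallest and the largest position of its demands on this circle. A *sector* is either a single marked position or the open interval between two consecutive marked positions. There are at most $8k$ sectors.

The ports of a sector form an interval $I$ of $J$ and an interval $\bar I$ of $\bar J$, possibly empty. These two intervals separate the smaller positions from the larger ones. A color *passes* the sector if it has demands at both smaller and larger positions.

> **Claim.** If two colors pass a sector, then in every solution one of them has no curve ending in $I$, and the other has no curve ending in $\bar I$.

To see this, choose for each of the two colors a curve end at a smaller position and one at a larger position, and join them by a chord. By Observation 4(b), the chords do not cross. Let $\alpha$ be the color of the chord nearer to $I$, and $\beta$ the other color. An end of color $\beta$ in $I$, or of color $\alpha$ in $\bar I$, would violate Observation 4(b). This proves the claim.

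A *group* is the non-empty set of all demands of one color in one sector. If a solution exists, the claim shows that at most two passing colors have a group in any sector. Every other group lies at the smallest or largest position of its color. So there are at most $2\cdot 8k+4k=20k$ groups. If we find more, we output the empty family.

*Describing a group.* Consider a group of color $\alpha$ whose missing vertex lies outside $\Delta$. We describe which of its demands are served on $J$.

1. The sector is a single position. It contains at most one shared vertex, and for all other vertices the answer is forced. One bit suffices.
2. The sector is open and another color passes it. Since $\alpha$ passes it too, the claim shows that all or none of the group is served on $J$. One bit suffices.
3. The sector is open and no other color passes it. Then no other color has a demand in it, so Lemma 6 applies to $I$. It suffices to know the doors at which the stubs from $I$ end.

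Now consider all arcs of $\Delta$ together. We spend $k$ bits on the set of vertices outside $\Delta$, and $O(ck)$ bits on the first two cases. The intervals of the third case and the doors are $O(ck)$ disjoint portions of the boundary of the disc $\Delta$. Stubs are disjoint, so the relation "joined by a stub" is a non-crossing graph on these portions. There are $2^{O(ck)}$ such graphs. We enumerate all these choices and compute the set described by each. ∎

### 5.3 The Words of a Solution

The *reduction* $\langle w\rangle$ of a sequence $w$ of labels replaces every maximal run of one color by a single letter. Take a horizontal segment in $f$ that contains no missing vertex. Its *word* in a solution is the reduction of the left-to-right sequence of labels of the curves crossing it. The *words of a solution* are the words of all such segments.

**Lemma 8.** *In time $c!\,2^{O(k+c)}n$ one can compute a list of $c!\,2^{O(k+c)}$ sets, each consisting of $2^{O(k+c)}$ words of length $O(k+c)$, with the following property. If a solution exists, then one listed set contains all words of some saturated solution.*

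*Proof.* We associate a small plane graph with each solution and enumerate the possibilities for it.

*Signatures.* For each $A\in X$, select three of its demands, or all of them if there are fewer. Since $G$ contains no $K_{3,3}$, at most two vertices have the same three selected neighbors. Give every vertex of $X$ a bit so that any two such vertices get different bits. The *signature* of $A$ consists of its bit and the pre-drawn endpoints and directions of its selected demands.

A vertex with at least three demands has a unique signature. For any other vertex, the signature lists all its demands. Hence every signature-preserving automorphism of $G[X]$ extends to an automorphism of $G$ that fixes all other vertices. Renaming vertices by such an automorphism maps saturated solutions to saturated solutions.

*Essential curves.* Fix a saturated solution. Ignore the frame and contract every other boundary circle to a point. By admissibility, we obtain a connected loopless plane multigraph $M$ with at most $k+c$ vertices. Euler's formula gives
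$$\sum_F(|F|-2)=2|V(M)|-4,$$
where $F$ ranges over the faces of $M$. So the faces of length at least three have total length at most $6(k+c)$.

Declare the following curves *essential*: those incident with such a face, the edges of $G[X]$, the edges of one spanning tree of $M$, and one copy of each selected demand. There are $O(k+c)$ of them.

Suppose two curves with different labels are consecutive on a horizontal segment. The face of $M$ between them cannot have length two. Otherwise they would join the same missing vertex to the same circle and, passing through a common height, would have the same color. Hence both are essential. It follows that deleting all inessential curves changes no word of length at least two.

*Patterns.* The *pattern* of the solution is the connected plane multigraph formed by the essential curves and the boundary circles other than the frame, with the names of the vertices of $X$ erased. It has $O(k+c)$ edges. We annotate it with:

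- the direction and kind of each edge (circle edge, edge of $G[X]$, selected copy, or other copy), and the bit of each missing vertex;
- the boundary component represented by each circle;
- the pre-drawn endpoint of each selected copy.

There are $c!\,2^{O(k+c)}$ choices for the multigraph and the first two items.

For the last item, consider a circle with $a\geq 1$ selected copies. List the ports of their pre-drawn endpoints in order around the circle, and merge consecutive entries that belong to the same vertex. This sequence has at most $a$ symbols and no subsequence $u,v,u,v$, so its length is at most $2a-1$. Read from a suitable first copy, the ends of the selected copies map monotonically into the sequence. This leaves at most $a2^{3a}$ possibilities for the circle, and $2^{O(k)}$ for all circles together. We can thus enumerate all annotated patterns.

*From patterns to words.* Each annotated pattern determines a digraph with signatures on its missing vertices. Using planar graph isomorphism [15], with directions and signatures encoded by gadgets, we find a signature-preserving isomorphism to $G[X]$. If there is none, we discard the pattern. Otherwise the isomorphism assigns labels to the essential curves. For the pattern of our solution, these are the correct labels after a renaming as described above.

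Finally, consider a simple curve that avoids the vertices of the pattern and crosses each edge at most once. Its crossing sequence is determined by the set of crossed edges, the edge sides at which it starts and ends, and a non-crossing matching of the other crossed edge sides in each face. There are $2^{O(k+c)}$ choices. We list the set consisting of the reductions of all resulting label sequences and of all words of length at most one. A horizontal segment crosses each upward curve at most once, so this set has the required property. ∎

## 6 The Dynamic Programming Algorithm

Fix a set $\mathcal W$ from Lemma 8. We first express solutions through conditions on individual strips.

**Definition 9.** A *script* for a strip assigns a word of $\mathcal W$ to each of its gates and ports. It also specifies words $w_0,\dots,w_j\in\mathcal W$ and distinct vertices $A_1,\dots,A_j\in X$, where $j\ge0$, subject to the following conditions.

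1. The word of the bottom port, at vertex $v$, contains only colors $A^-$ for which $vA$ is a demand. The word of the top port, at vertex $v'$, contains only colors $A^+$ for which $Av'$ is a demand. The script *serves* the demands occurring in this way.
2. The word $w_0$ is the reduction of the left-to-right concatenation of the words on the bottom side. The same holds for $w_j$ and the top side.
3. For each $i\geq1$ there are $x,y,u,u'\in\mathcal W$ with $w_{i-1}=\langle xuy\rangle$ and $w_i=\langle xu'y\rangle$. Here $u$ contains every edge of $G[X]$ entering $A_i$ exactly once, and otherwise only the letter $A_i^-$. Likewise, $u'$ contains every edge of $G[X]$ leaving $A_i$ exactly once, and otherwise only $A_i^+$.

A choice of one script per strip is *consistent* if the scripts agree on every gate, every vertex of $X$ is specified in exactly one script, and every demand is served.

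**Lemma 10.** *A solution whose words lie in $\mathcal W$ yields a consistent choice of scripts. Every consistent choice of scripts yields a solution.*

*Proof.* Given a solution, let $A_1,\dots,A_j$ be the vertices in a strip from bottom to top. Read the words $w_i$ across the strip below, between and above them. Read $x$ and $y$ to the left and right of $A_i$. Read $u$, $u'$ and the port words on short segments next to the respective vertices. These words form consistent scripts.

Conversely, draw the steps of each script at increasing heights, with one upward curve per letter. Wherever two sequences with the same reduction must be connected, join the corresponding runs of each color at an auxiliary *merge point*. No crossings arise.

Each vertex of $X$ is placed once, so each edge of $G[X]$ becomes one curve from its tail to its head. A curve of color $A^+$ starts at $A$ or at a merge point with an incoming curve of that color. Keep one incoming curve at each such merge point. For each demand of color $A^+$, follow one serving curve downward from its port; it leads to $A$. These paths form an upward tree rooted at $A$, which we replace by separate parallel curves in a thin neighborhood. Colors $A^-$ are treated symmetrically. Deleting all unused curves gives a solution. ∎

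**Lemma 11.** *Whether $(f,X)$ has a solution can be decided in time $2^{O(c(k+c))}n_f\,n$.*

*Proof.* We try every listed set $\mathcal W$ and every assignment of its words to the cut gates. This gives $2^{O(c(k+c))}$ branches. In a branch, we use only scripts that respect the assignment.

The *summary* of a script consists of its gate words, its port words and its vertex set. All summaries of a strip can be computed in time $2^{O(k+c)}n$ by dynamic programming over the triples $(w_0,w_i,\{A_1,\dots,A_i\})$.

Let $s$ be a non-root strip with parent gate $g$. Let $\Delta$ be the side of $g$ containing $s$, and $\Delta'$ the other side. Writing $E_Y$ for the set of demands incident with $Y$, define
$$\mathcal S_s=\{D\cup(E_Y\setminus D') : Y\subseteq X,\ D\in\mathcal F_\Delta,\ D'\in\mathcal F_{\Delta'}\}.$$
A *record* of $s$ is a triple $(w,Y,S)$ with $w\in\mathcal W$, $Y\subseteq X$ and $S\in\mathcal S_s$.

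We process $T$ from the leaves to the root. At $s$, combine a summary with one stored record of each child, such that the words on the child gates agree and the vertex sets are pairwise disjoint. Let $Y$ be the union of these vertex sets, and let $w$ be the word on $g$. Let $U$ consist of the demands served by the summary and those in the children's records. Store $(w,Y,S)$ for every $S\in\mathcal S_s$ with $S\subseteq U$. At the root, accept if some combination has $Y=X$ and $U=E_X$.

A strip has at most four gates, so Lemmas 7 and 8 give the running time. By induction, a stored record $(w,Y,S)$ is witnessed by scripts for the subtree that place each vertex of $Y$ once, place no other vertex, and serve at least $S$. Thus acceptance gives consistent scripts, and hence a solution.

Conversely, suppose a solution exists. Take the saturated solution from Lemma 8, its scripts, and the corresponding branch. For a strip $s$, let $Y_s$ be the set of vertices placed in its subtree. Let $S_s$ contain

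- the demands of vertices outside $Y_s$ that are served in the subtree, and
- the demands of vertices in $Y_s$ that are not served outside the subtree.

At the root, $S_s=E_X$. Elsewhere, $S_s=D_\Delta\cup(E_{Y_s}\setminus D_{\Delta'})\in\mathcal S_s$.

It remains to check that each $d\in S_s$ is served in $s$ or lies in $S_t$ for a child $t$. Let $A$ be the missing endpoint of $d$, and assume that $d$ is not served in $s$. Then $d$ is served in the subtree of some child. If it is served in the subtree of a child $t$ with $A\notin Y_t$, then $d\in S_t$.

Otherwise $A\in Y_t$ for the only child $t$ whose subtree serves $d$. As $A\in Y_s$ and $d\in S_s$, the demand is not served outside the subtree of $s$ either. So again $d\in S_t$. By induction, all records of this solution are stored, and the algorithm accepts. ∎

There are at most $2^k$ sets $X$ per face, and $\sum_f n_f=O(n)$. Lemmas 2, 3 and 11 therefore give our main algorithmic result.

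**Theorem 12.** *UPE can be solved deterministically in time $2^{O(c(k+c))}n^2$, where $k$ is the vertex+edge deletion distance and $c\ge1$ bounds the number of components of $H$. For connected $H$, the running time is $2^{O(k)}n^2$.*

## 7 Lower Bounds

We reduce from Clique. Let $G_0$ be a graph with $N$ vertices and at least one edge, and let $r\ge2$ be the required clique size.

### 7.1 Covering Sites in a Grid

We start with a variant of Marx's grid tiling construction [17, 6]. Put $\lambda=\lceil\log_2N\rceil$, and give the vertices $x$ of $G_0$ distinct $\lambda$-element sets $C(x)\subseteq\{1,\dots,2\lambda\}$.

Take an $r\times r$ grid of square *cells*. On each side shared by two cells, put $2\lambda$ numbered *sites*. A diagonal cell has one *option* for every pair $(x,x)$. Any other cell has one for every ordered pair $(x,y)$ of adjacent vertices. The option $(x,y)$ is the following set of sites of the cell:

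- $C(x)$ on the east side and its complement on the west side;
- $C(y)$ on the south side and its complement on the north side.

Sides on the border of the grid are ignored.

**Observation 13.** *The graph $G_0$ has an $r$-clique if and only if one option per cell can be chosen so that all sites are covered.*

*Proof.* The set $C(x)$ and the complement of $C(x')$ cover a side exactly when $x=x'$. So a choice covers all sites exactly when the first entry is constant in each row and the second is constant in each column. The diagonal identifies the vertex of row $i$ with that of column $i$. The other cells require these $r$ vertices to be pairwise adjacent. ∎

### 7.2 The Construction

Each cell will become a face. Each site will become a missing path that must be drawn in one of its two cells.

**The Plan.** We first build a plane multigraph, whose edges we call *links*. Each site $\sigma$ has two *terminals* $a_\sigma,m_\sigma$ on its grid side. A cell $z$ with $\ell$ sites contains the following; note that $\ell\ge2$.

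- A *hall* and a terminal $u_z$.
- For each option, a *room*. It has one link to the hall and $\ell$ parallel links to $u_z$, called *lanes*.
- For each site $\sigma$, a *fork*. In cyclic order, it has a link to the hall, a link to $a_\sigma$, and three links to $m_\sigma$. The last three are the *near*, *middle* and *far leg*.

The links to the rooms are consecutive around the hall. Splitting each terminal into one leaf per link turns the part belonging to $z$ into a plane tree $T_z$.

We travel through $T_z$ from $u_z$ toward the sites. Number the sites $\sigma_1,\dots,\sigma_\ell$ and the lanes of each room from left to right with respect to this direction.

**Lengths and Codes.** A path $p_0,\dots,p_t$ is *alternating* if every edge is directed from its end of even index to its end of odd index. We draw the plan upward planar so that all its nodes are sources and each link is an alternating path.

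At each inner vertex, a link turns left or right. A lane or leg has *code left* if, in the direction of travel, it turns left at all $200$ inner vertices nearest to its terminal. *Code right* is analogous. With $b=500$, we require the following.

| Link | Length | Code |
|---|---|---|
| Lane $i$ of the room for option $S$ | $b$ if $\sigma_i\in S$, otherwise $b+2$ | left for odd $i$, right for even $i$ |
| Near leg | $b+2$ | left |
| Middle leg | $b$ | right |
| Far leg | $b+4$ | left |
| Any other link | $b$ | none |

To obtain such a drawing, start from a planar grid drawing [12] with one bend per link, sheared so that no segment is horizontal. Near each node, reroute the links leaving downward so that they first rise and then turn down around the node. Regard local extrema as vertices. Each link is now an alternating path of length two or four.

Replacing the middle of an edge by a tiny zigzag adds two edges and two opposite turns, in either order. Repeating this in the middle edge of the zigzag gives $200$ turns in one direction followed by $200$ in the other. We create each code in this way, in the edge at the terminal. Further zigzags at the other end of the link give the required length.

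**The Pre-drawn Graph.** Replace each non-terminal vertex of this drawing by a small rectangular *chamber*, and each edge by a thin upward *tube*. Tubes attach to horizontal openings in the top of a source chamber and in the bottom of a sink chamber. At a terminal, each tube narrows to the terminal point.

The walls of the chambers and tubes form $\Gamma(H)$, with horizontal wall pieces bent slightly outward and all segments directed upward. In addition, we close off every angle between consecutive tubes at a terminal by a short pre-drawn polyline joining their walls.

The chambers and tubes of $T_z$ form a face $F_z$, which is an open disc. Every face other than the faces $F_z$ is incident with at most one terminal. The graph $H$ is connected, because each $F_z$ has a connected boundary and adjacent cells share terminals.

**The Missing Graph.** For each site $\sigma$, add an alternating path of length $2b$ from $a_\sigma$ to $m_\sigma$, called its *token*.

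For each cell $z$, add a *selector*. For $1\le i\le\ell$, it has two alternating paths $P_i$ and $Q_i$ of length $L=4b+4$ from $u_z$ to $m_{\sigma_i}$. Write $p_j$ and $q_j$ for their vertices of index $j$. The selector also has the following edges.

- For odd $j\le200$, a *rung* $p_jq_j$ if $i$ is odd, and a rung $q_jp_j$ if $i$ is even.
- For odd $j\ge L-200$, a rung $p_jq_j$.
- For $i<\ell$, a *connector*: two edges from the vertices of index $b+4$ on $Q_i$ and on $P_{i+1}$ to a common new vertex.

The resulting graph $G$ is connected and acyclic, and it has $O(r^2\log N)$ missing vertices and edges. The construction takes polynomial time. Coordinates have polynomially many bits, as the grid drawing is refined only a constant number of times.

### 7.3 Correctness

Consider an extension, perturbed so that no missing vertex lies on an opening. Each selector and each token is one component of $G-V(H)$ and is attached to at least two terminals. Hence the selector of $z$ lies in $F_z$, and each token lies in the face of one of its two cells.

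Let $p_0,\dots,p_t$ be an alternating path in $F_z$ between terminals, possibly equal. We define its *trace* $\bar p_0,\dots,\bar p_t$ in the subdivided tree $T_z$. The ends are mapped to the leaves through which the path leaves and arrives. A vertex in a chamber is mapped to that chamber's vertex. A vertex $p_j$ in a tube is mapped to the tube's tail if $j$ is even, and to its head if $j$ is odd.

An upward curve cannot enter a source chamber or leave a sink chamber, so it meets at most one tube. This gives the following.

**Observation 14.** *If an edge of the path meets a tube, the corresponding step of the trace traverses that edge of $T_z$. Otherwise the trace stays in place. In particular, the ends of the trace are at distance at most $t$ in $T_z$.*

Each $P_i$ cuts the disc $F_z$ into a left and a right part. The rungs force the paths to read the codes.

**Lemma 15.** *Suppose $Q_i$ lies to the right of $P_i$. Then both start in the same lane, whose code is left if and only if $i$ is odd. Both end in the same leg, whose code is left.*

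*Proof.* Let $d_j$ be the distance from $\bar p_0$ to $\bar p_j$. Every leaf of $u_z$ is at distance at least $4b=L-4$ from every leaf of $m_{\sigma_i}$. So $j-d_j$ is non-decreasing and lies between $0$ and $4$. The same holds for $Q_i$.

The two sequences change at most eight times in total. Hence there is an odd $j$ with $7\le j\le194$ such that both are constant on $[j-6,j+6]$.

Then $\bar p_{j-1},\bar p_j,\bar p_{j+1}$ are consecutive vertices of the lane in which $P_i$ starts, and $\bar p_j$ is among its first $200$ turns. The two path edges at $p_j$ meet different tubes, so $p_j$ lies in the sink chamber of $\bar p_j$. The same reasoning applies to $q_j$. The rung between them cannot leave a sink chamber. So they lie in the same chamber, and both paths start in the same lane.

The path $P_i$ crosses the opening by which it enters this chamber exactly once. Within $[j-6,j+6]$, the distances strictly increase. Before this interval they are at most $j-6<d_j-1$, and after it they are at least $j+2>d_j$. Consequently $Q_i$ crosses this opening to the right of $P_i$.

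In the chamber, the two paths form nested arches between the two openings, with apexes $p_j$ and $q_j$. The outer arch has the higher apex. The outer arch belongs to $Q_i$ exactly when the lane turns left. Thus the rung is directed from $p_j$ to $q_j$ exactly when the code is left, which proves the first statement.

For the second statement, apply the same argument to the reversed paths. Reversal exchanges left and right both for the order of the paths and for the turns, so the relation between rungs and codes is unchanged. ∎

**Lemma 16.** *If an extension exists, then one option per cell can be chosen so that all sites are covered.*

*Proof.* Fix a cell $z$. The leaves of $u_z$ and the leaves of the sites occupy disjoint intervals of the boundary of $F_z$. So the $2\ell$ selector paths are ordered from left to right, in agreement with the order of their ends. The connectors force $Q_i$ and $P_{i+1}$ to be adjacent in this order. Hence the order is $P_1,Q_1,\dots,P_\ell,Q_\ell$, and Lemma 15 applies to every pair.

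Go from $u_z$ along $Q_i$, through the connector, and back along $P_{i+1}$. This alternating path has length $2b+10$, whereas leaves of different rooms are at distance at least $4b$. So all pairs start in lanes of a single room. Choose its option $S$ for $z$.

The lane numbers of the pairs are non-decreasing by planarity. Consecutive pairs need different codes, so the numbers strictly increase. There are $\ell$ pairs and $\ell$ lanes, and hence pair $i$ uses lane $i$.

Suppose the token of $\sigma_i$ lies in $F_z$. Having length $2b$, it must end in the middle leg. It then separates the leaf of the near leg from all leaves of $u_z$. The middle leg has the wrong code for $P_i$, so $P_i$ ends in the far leg. By Observation 14, lane $i$ has length at most
$$L-2b-(b+4)=b.$$
Thus $\sigma_i\in S$. Every token lies in one of its two cells, so the chosen options cover all sites. ∎

**Lemma 17.** *If one option per cell can be chosen so that all sites are covered, then an extension exists.*

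*Proof.* Assign each token to a cell whose option contains its site, and route it through the fork and the middle leg.

In a cell with option $S$, route $P_i$ and, to its right, $Q_i$ through lane $i$ of the room for $S$, the hall, and the fork of $\sigma_i$. Use the far leg if $\sigma_i\in S$, and the near leg otherwise. In both cases the route has length exactly $L$. A token is present only when the far leg is used, so all routes are non-crossing in $T_z$.

Draw the routes side by side in the tubes, with the vertex of index $j$ in the $j$-th chamber of its route. Within each chamber they form nested or disjoint $\vee$-shapes or $\wedge$-shapes. By the choice of codes, every rung goes from an inner apex to the outer apex of a $\wedge$-shape, and so it can be drawn upward.

The two tails of a connector lie on the link from the room to the hall, each at distance two or four from the room. Put the connector's head in the sink chamber at distance three, between the apexes of $Q_i$ and $P_{i+1}$. Its two edges run alongside these paths in the gap between them. ∎

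**Theorem 18.** *Consider UPE with connected $H$, and let $k$ be either the vertex+edge deletion distance or the edge deletion distance.*

1. *Unless ETH fails, UPE cannot be solved in time $2^{o(k)}n^{O(1)}$.*
2. *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, UPE has no kernel of size polynomial in $k$.*

*Proof.* Observation 13 and Lemmas 16 and 17 give a polynomial-time reduction from Clique with $k=O(r^2\log N)$ for both parameters.

Under ETH, there is an $\eta>0$ such that 3-Coloring on $\nu$ vertices cannot be solved in time $O(2^{\eta\nu})$ [16]. Split the vertices of such an instance into $r$ nearly equal parts. Let $G_0$ have a vertex for each proper coloring of each part, and join compatible colorings of different parts. Its $r$-cliques correspond to the proper 3-colorings, and $N\le r3^{\lceil\nu/r\rceil}$.

For fixed $r$, the reduction gives $k=O(r\nu)$ and $n=2^{O(\nu/r)}$, with absolute constants. An algorithm with running time $2^{o(k)}n^d$, where $d\geq1$, would thus solve 3-Coloring in time $2^{o(\nu)+O(d\nu/r)}$. For a sufficiently large constant $r$, this contradicts ETH.

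For the second statement, take $t$ instances of Clique with the same $r$ and at most $s$ vertices each, where $r\le s$. Their disjoint union has an $r$-clique if and only if one of them does. Applied to the union, our reduction gives $k=O(s^2\log(st))$, which is polynomial in $s+\log t$. This is an OR-cross-composition of an NP-hard problem into UPE. By [3], such a composition excludes polynomial kernels unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

Clique parameterized by $r\log N$ is WK[1]-complete [14], so the reduction also shows that UPE is WK[1]-hard. Such problems are conjectured not to have polynomial Turing kernels.

## 8 Concluding Remarks

For connected partial drawings, Theorems 12 and 18 show that $2^{\Theta(k)}$ is the right dependence on either deletion distance under ETH, and they answer the questions of [5] on subexponential algorithms and polynomial kernels. For disconnected partial drawings, Theorem 12 gives fixed-parameter tractability in $k+c$. We do not claim that its dependence on $c$ is optimal, and it does not address the parameter $k$ alone in that setting.

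Our lower bound uses pre-drawn vertices that occur many times on one face, and instances whose size is exponential in $k$ with a small base. It would be interesting to know whether subexponential time becomes possible when $H$ is biconnected, or when $n$ is polynomial in $k$.
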